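\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\sloppy

\title[Differentiation from model spaces to Lebesgue spaces]
{Differentiation from model spaces to Lebesgue spaces
and sharp Peller type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Theta$ be any inner function, $\mu$ any finite measure in the unit disc,
and $0<p<\infty$. We find, up to factors depending only on $p$, the norm of the
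differentiation operator from the model space $K_{z\Theta}$ with the $BMOA$-norm
to $L^p(\mu)$. The answer is the same for the $H^\infty$-norm, and the operator
is compact whenever it is bounded. This gives the order of the best constant in
inequalities of Peller and Dolzhenko type for every measure and every set of
poles. For power weights we complete a theorem of Baranov and Zarouf by settling
the critical case, where a second condition turns out to be necessary.
\end{abstract}
\maketitle

\section{Introduction and notations}

Inequalities of E.P.~Dolzhenko and V.V.~Peller bound area integrals of the
derivative of a rational function by its $H^\infty$-norm or its $BMOA$-norm.
A.~Baranov and R.~Zarouf \cite{BZ} placed these inequalities in the setting of
model spaces $K_\Theta$. They showed that, for power weights outside one
critical case, everything is decided by the single function $\Theta'$. Here we
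solve the problem for all measures and all exponents. The norm of the
differentiation operator is then governed by two quantities. One is the norm of
$\Theta'$, and the other is an explicit mixed norm built from the reproducing
kernels of $K_\Theta$.

\subsection{Spaces of analytic functions}

Let $A$ and $m$ be the normalized Lebesgue measures on the unit disc $\D$ and on
the unit circle $\T$. We write $P_+$ for the Riesz projection onto $H^2$, and
\[
P_z(\zeta)=\frac{1-|z|^2}{|\zeta-z|^2},\qquad b_z(w)=\frac{z-w}{1-\bar zw}.
\]
For $p>0$ and $\alpha>-1$, the Bergman space $A_p(\alpha)$ consists of the
analytic functions in $L^p((1-|z|^2)^\alpha\dd A)$. As in \cite{BZ}, we use the
norm
\[
\|f\|_{BMOA}=\inf\{\|H\|_{L^\infty(\T)}:\ P_+H=f\},
\]
so that $\|f\|_{H^2}\le\|f\|_{BMOA}\le\|f\|_{H^\infty}$. The constants implied
by $\lesssim$ and $\asymp$ depend at most on $p$, unless stated otherwise.

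\subsection{Model spaces}

Throughout, $\Theta$ is a nonconstant inner function and
$K_\Theta=H^2\ominus\Theta H^2$. We put
\[
u(z)=1-|\Theta(z)|^2,\qquad
k_z(\zeta)=\frac{1-\overline{\Theta(z)}\Theta(\zeta)}{1-\bar z\zeta},\qquad
\kappa(z)=\|k_z\|_{H^2}^2=\frac{u(z)}{1-|z|^2}.
\]
The Schwarz--Pick lemma says that $|\Theta'|\le\kappa$. Norm estimates are
neatest in the space $K_{z\Theta}=K_\Theta\oplus\mathbb{C}\Theta$. If
$B=b_{\lambda_1}\cdots b_{\lambda_n}$, then $K_{zB}$ is the space of all
fractions $P(z)/\prod_{i}(1-\bar\lambda_iz)$, where $P$ is a polynomial of
degree at most $n$.

\subsection{Dyadic boxes}\label{sub:boxes}

Let $I_1,I_2,\dots$ be the half-open dyadic arcs of $\T$, listed so that
$\ell_j=m(I_j)$ does not increase. The boxes
\[
T_j=\{r\zeta:\ \zeta\in I_j,\ \ell_j/2<1-r\le\ell_j\}
\]
form a partition of $\D$. We pick any points $z_j\in T_j$ and write
$u_j=u(z_j)$, $\kappa_j=\kappa(z_j)$.

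When $z$ moves a bounded hyperbolic distance, $1-|z|$ and $|1-\bar z\xi|$,
$|\xi|\le1$, change by bounded factors. By the Schwarz--Pick lemma, so do
$u(z)$, $\kappa(z)$ and $|k_z(\zeta)|$. We use this without further comment.

\section{Main results}

\subsection{Earlier results}

Let $Df=f'$. Theorem 2.2 of \cite{BZ} states, for $1<p<\infty$ and $\alpha>-1$,
that
\begin{equation}\label{eq:BZ}
D:K_\Theta\cap BMOA\to A_p(\alpha)\ \text{ is bounded}
\quad\Longleftrightarrow\quad\Theta'\in A_p(\alpha).
\end{equation}
The proof given there covers the cases where $\alpha\ne p-1$ or $p\ge2$. It
rests on the inequality $|f'|\le\kappa\|f\|_{BMOA}$ and on the fact that
$\kappa$ and $\Theta'$ have comparable norms when $\alpha<p-1$. We shall see
that \eqref{eq:BZ} is false in the remaining case.

K.M.~Dyakonov has treated embeddings of $K_\Theta\cap BMOA$ into spaces that are
invariant under all coanalytic Toeplitz operators; see \cite[Section 4]{Dya}.
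The integrability of $\Theta'$ has a large literature, for instance \cite{Ahe}
for power weights and \cite{AV,PRR} for normal and doubling radial weights. For
$\alpha=p-1$ and $1\le p<2$, Baranov and I.R.~Kayumov \cite{BK} found the sharp
growth $(\log n)^{1-p/2}$ of $\|f'\|^p_{A_p(\alpha)}$ over rational functions of
degree $n$ bounded by $1$. When no inner function is present, embeddings of
derivatives were described by D.~Luecking \cite{Lue} for Hardy spaces, and by
B.~Hu, S.~Luo, J.~Xiao and X.~Zhou \cite{HLXZ} for $Q_K$-spaces. Our condition
is a relative of Luecking's tent space conditions.

\subsection{Statements}

\subsubsection{Arbitrary measures}

From now on,
\[
q=\frac{2}{2-p}\quad\text{if }0<p<2,\qquad q=\infty\quad\text{if }2\le p<\infty.
\]
For a finite positive Borel measure $\mu$ we define
\[
Q_p(\Theta,\mu)=\int_\T\Big\|\Big(\mu(T_j)\,\kappa_j^{\,p-1}\,
|k_{z_j}(\zeta)|^2\Big)_{j\ge1}\Big\|_{\ell^q}\dd m(\zeta).
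\]
Another choice of the points $z_j$ changes this quantity by a bounded factor.
For $X=BMOA$ or $X=H^\infty$, let
\[
N_X(\mu)=\sup\Big\{\int|f'|^p\dd\mu:\ f\in K_{z\Theta},\ \|f\|_X\le1\Big\}.
\]

\begin{thm}\label{thm:main}
Let $0<p<\infty$ and let $\mu$ be a finite positive Borel measure on $\D$. Then
\begin{equation}\label{eq:main}
N_{BMOA}(\mu)\asymp N_{H^\infty}(\mu)\asymp
\int_\D|\Theta'|^p\dd\mu+Q_p(\Theta,\mu),
\end{equation}
with constants independent of $\Theta$ and $\mu$. Moreover, the following are
equivalent:

$(i)$ $D:K_\Theta\cap BMOA\to L^p(\mu)$ is compact;

$(ii)$ $D:K_\Theta\cap BMOA\to L^p(\mu)$ is bounded;

$(iii)$ $D:K_\Theta\cap H^\infty\to L^p(\mu)$ is bounded;

$(iv)$ $\Theta'\in L^p(\mu)$ and $Q_p(\Theta,\mu)<\infty$.
\end{thm}

\begin{rem*}
With $\ell^1$ in place of $\ell^q$, the right-hand side of \eqref{eq:main}
becomes comparable to $\int\kappa^p\dd\mu$, which is the upper bound used in
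\cite{BZ}. Neither term in \eqref{eq:main} can be omitted. For the first, take
$\Theta=z$, when the two terms are $\mu(\D)$ and $\|(\mu(T_j))\|_{\ell^q}$. For
the second, see Theorem \ref{thm:power}$(c)$.
\end{rem*}

\subsubsection{Power weights}

For $0<p<2$ we put
\[
J_p(\Theta)=\int_\T\bigg(\int_0^1\Big(u(r\zeta)^{p-1}\,
|\Theta(\zeta)-\Theta(r\zeta)|^2\Big)^{q}\frac{{\rm d}r}{1-r}\bigg)^{1/q}
\dd m(\zeta).
\]

\begin{thm}\label{thm:power}
Let $0<p<\infty$, $\alpha>-1$ and ${\rm d}\mu=(1-|z|^2)^\alpha\dd A$.

$(a)$ If $\alpha\ne p-1$ or $p\ge2$, then \eqref{eq:BZ} holds.

$(b)$ If $\alpha=p-1$ and $p<2$, then
\[
N_{BMOA}(\mu)\asymp\|\Theta'\|^p_{A_p(p-1)}+J_p(\Theta).
\]
Thus $D:K_\Theta\cap BMOA\to A_p(p-1)$ is bounded if and only if both terms are
finite.

$(c)$ For every $p<2$ there is a Blaschke product $B$ with $B'\in A_p(p-1)$ and
$J_p(B)=\infty$. If $1<p<2$, one can also have $B'\notin A_1(0)$.
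\end{thm}

Part $(a)$ is due to \cite{BZ} for $p>1$, and its extension to $p\le1$ is
routine. Part $(c)$ shows that the range in $(a)$ is exact. It also answers in
the negative a question in the remark after \cite[Theorem 2.2]{BZ}, namely
whether $\Theta'\in A_p(p-1)$ is equivalent to $\Theta'\in A_1(0)$ for $1<p<2$.

\subsubsection{Inequalities of Peller and Dolzhenko type}

\begin{cor}\label{cor:rational}
Let $0<p<\infty$, let $B$ be a nonconstant finite Blaschke product, and let
$\mu$ be a finite positive measure on $\overline\D$. Both for $X=BMOA$ and for
$X=H^\infty$, the least constant $C$ such that
\[
\int_{\overline\D}|f'|^p\dd\mu\le C\|f\|_X^p,\qquad f\in K_{zB},
\]
satisfies $C\asymp\int_{\overline\D}|B'|^p\dd\mu+Q_p(B,\mu)$.
\end{cor}

\subsection{Main ingredients}

The first step, made in Section \ref{sec:pointwise}, refines the inequality
$|f'|\le\kappa\|f\|_{BMOA}$. We show that the part of $f'$ which is not
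dominated by $\Theta'$ obeys a Carleson condition relative to the superharmonic
function $u$. In Section \ref{sec:carleson} we attach bounded analytic functions
to each sequence satisfying this condition, using the exponential factors of
P.~Jones \cite{Jon}. Theorem \ref{thm:main} and Corollary \ref{cor:rational} are
proved in Section \ref{sec:main}. The lower bound there relies on J.~Bourgain's
version of Grothendieck's theorem for the disc algebra \cite{Bou}. To pass from
$BMOA$ to $H^\infty$ we borrow a linear system from the Riemann--Hilbert
factorization in nonlinear Fourier analysis \cite{AMT}. Power weights are the
subject of Section \ref{sec:power}.

\section{A pointwise estimate for the derivative}\label{sec:pointwise}

All constants in Sections \ref{sec:pointwise} and \ref{sec:carleson} are
absolute. In particular, they do not depend on the choice of the points $z_j$.

\subsection{Integral representation}

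For $g\in H^\infty$ let $f_g=P_+(\Theta\bar g)$. For $z\in\D$ let $\iota_z$ be
the inner function $(b_{\Theta(z)}\circ\Theta)/b_z$. The next lemma is
essentially known; formula \eqref{eq:rep} is a form of \cite[Lemma 4.1]{BZ}.

\begin{lem}\label{lem:rep}
We have $K_{z\Theta}\cap BMOA=\{f_g:g\in H^\infty\}$, and
$\|f\|_{BMOA}=\inf\{\|g\|_\infty:f_g=f\}$ on this space. Moreover,
\begin{equation}\label{eq:rep}
f_g'(z)=\int_\T\bar g\,\iota_z|k_z|^2\dd m,\qquad\text{and so}\qquad
|f_g'|\le\|g\|_\infty\,\kappa.
\end{equation}
\end{lem}

\begin{proof}
For $H\in L^\infty$, the function $P_+H$ is orthogonal to $z\Theta H^2$ if and
only if $\bar\Theta H\perp zH^2$, that is, $H=\Theta\bar g$ with
$g\in H^\infty$. This proves the first two claims. Since antianalytic functions
vanishing at the origin have zero mean, Cauchy's formula gives
\[
f_g'(z)=\int_\T\frac{\Theta\bar g\bar\zeta}{(1-z\bar\zeta)^2}\dd m
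=\int_\T\Theta\bar g\bar\zeta\,\overline{k_z}^{\,2}\dd m.
\]
Finally, $\Theta\bar\zeta\,\overline{k_z}=(\Theta-\Theta(z))/(\zeta-z)
=\iota_zk_z$ on $\T$.
\end{proof}

\subsection{Green potentials}

We write $L=\partial\bar\partial$ and
$|\nabla\psi|^2=|\partial\psi|^2+|\bar\partial\psi|^2$. Note that
$\partial u=-\bar\Theta\Theta'$ and $Lu=-|\Theta'|^2$. For a function $e\ge0$ on
$\D$, put
\[
[e]=\sup_{z\in\D}\frac1{u(z)}\int_\D e\,\log\frac1{|b_z|^2}\dd A.
\]
By the Littlewood--Paley identity, for $h\in H^2$,
\begin{equation}\label{eq:LP}
\big[|h'|^2\big]=\sup_{z}\frac1{u(z)}\int_\T|h-h(z)|^2P_z\dd m
=\sup_z\frac1{\kappa(z)}\Big\|\frac{h-h(z)}{\zeta-z}\Big\|_{H^2}^2 .
\end{equation}
The map $h\mapsto(h-h(z))/(\zeta-z)$ is a coanalytic Toeplitz operator, so it
commutes with $h\mapsto P_+(\bar gh)$. Hence
\begin{equation}\label{eq:basic}
\big[|\Theta'|^2\big]=1,\qquad\big[|f_g'|^2\big]\le\|g\|_\infty^2.
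\end{equation}

\begin{lem}\label{lem:green}
$(a)$ If $g\in H^\infty$ and $\|g\|_\infty\le1$, then $[u^2|g'|^2]\le20$.

$(b)$ If $\psi\in C^2(\D)$ is bounded, then
$[u|\nabla\psi|^2]\le2\|\psi\|_\infty\big[|L(u\psi)|\big]$.
\end{lem}

\begin{proof}
Suppose that $\Phi\in C^2(\D)$, $0\le\Phi\le Cu$ and $L\Phi\ge e_1-e_2$, where
$e_1,e_2\ge0$ are continuous. By Green's formula,
\[
\int_{|b_z|<r}L\Phi\,\log\frac{r^2}{|b_z|^2}\dd A
=\int_\T\Phi(b_z(r\zeta))\dd m-\Phi(z)\le C\int_\T u(b_z(r\zeta))\dd m.
\]
The last integral tends to $0$ as $r\to1$, because $\Theta\circ b_z$ is inner.
Therefore $[e_1]\le[e_2]$. Now $(a)$ follows from
\[
L(u^2|g|^2)\ge u^2|g'|^2-4u|g'||\Theta'|-2|\Theta'|^2
\ge\tfrac12u^2|g'|^2-10|\Theta'|^2,
\]
and $(b)$ follows from the identity
\[
L(u|\psi|^2)=u|\nabla\psi|^2+2\,{\rm Re}\big(\bar\psi\,L(u\psi)\big)
+|\psi|^2|\Theta'|^2.\qedhere
\]
\end{proof}

\subsection{The estimate}

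For a sequence $x=(x_j)$ of nonnegative numbers, let
\[
V_x(z)=\sum_jx_ju_j\big(1-|b_z(z_j)|^2\big).
\]
We call $x$ a \emph{$\Theta$-Carleson sequence} if $V_x\le u$ in $\D$. Taking
$z=z_j$ shows that $x_j\le1$ for such a sequence. We say that a function $F$ on
$\D$ is \emph{controlled} if there is a $\Theta$-Carleson sequence $x$ such that,
with an absolute constant,
\[
|F(z)|\lesssim|\Theta'(z)|+\sqrt{x_j}\,\kappa_j,\qquad z\in T_j,\quad j\ge1.
\]

\begin{prop}\label{prop:control}
Let $g\in H^\infty$, $\|g\|_\infty\le1$.

$(a)$ The function $f_g'$ is controlled.

$(b)$ If $h\in H^\infty$ and $[|h'|^2]\le1$, then $f_{gh}'-\bar hf_g'$ is
controlled.
\end{prop}

\begin{proof}
Fix an absolute $r_0<1$ such that the disc $\Delta_j=\{|b_{z_j}|<r_0\}$ contains
the $\ell_j/4$-neighbourhood of $T_j$. These discs have Euclidean radii
comparable to $\ell_j$ and bounded overlap. For $e\ge0$ put
$x_j(e)=u_j^{-1}\int_{\Delta_j}e\dd A$. Since $1-t\le\log(1/t)$,
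\begin{equation}\label{eq:disc}
V_{x(e)}\lesssim[e]\,u.
\end{equation}

We begin with a local estimate. Suppose that $|\psi|\le2$ and that
$F=\partial(u\psi)+R$ is analytic in $\Delta_j$. We claim that
\begin{equation}\label{eq:local}
|F|\lesssim|\Theta'|+\kappa_j\,
x_j\big(u|\nabla\psi|^2+|\Theta'|^2+|R|^2/u\big)^{1/2}\qquad\text{on }T_j.
\end{equation}
Let $\lambda$ be the mean of $\psi\bar\Theta$ over $\Delta_j$. Then
$|\lambda|\le2$ and
\[
F+\lambda\Theta'=u\,\partial\psi+R-(\psi\bar\Theta-\lambda)\Theta'.
\]
As $\ell_j|\Theta'|\lesssim u_j$ in $\Delta_j$, the Poincar\'e inequality yields
\[
\int_{\Delta_j}|F+\lambda\Theta'|^2\dd A\lesssim
\int_{\Delta_j}\big(u^2|\nabla\psi|^2+u^2|\Theta'|^2+|R|^2\big)\dd A .
\]
By analyticity, $\ell_j^2\sup_{T_j}|F+\lambda\Theta'|^2$ is dominated by the
left-hand side. Since $\kappa_j\asymp u_j/\ell_j$, we get \eqref{eq:local}.

\smallskip
$(a)$ Consider the function
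\begin{align*}
U_g(z)&=\int_\T\Theta\bar g\,\big(1-\Theta(z)\bar\Theta\big)^2P_z\dd m\\
&=\int_\T\Theta\bar gP_z\dd m-2\Theta(z)\overline{g(z)}
+\Theta(z)^2\,\overline{\Theta(z)g(z)}.
\end{align*}
The first expression shows that $|U_g|\le u$. The second gives
\begin{equation}\label{eq:dU}
\partial U_g=f_g'-2u\bar g\,\Theta',
\end{equation}
whence
$|LU_g|\le2|\Theta'|(u|g'|+|\Theta'|)\le u^2|g'|^2+3|\Theta'|^2$.
By Lemma \ref{lem:green} and \eqref{eq:basic}, the function $\psi=U_g/u$
satisfies $[u|\nabla\psi|^2]\le46$. It remains to apply \eqref{eq:local} with
$F=f_g'$ and $R=2u\bar g\Theta'$, and then \eqref{eq:disc}.

\smallskip
$(b)$ Now let $\psi=(U_{gh}-\bar hU_g)/u$. By the Cauchy--Schwarz inequality and
\eqref{eq:LP},
\[
u(z)|\psi(z)|\le2\int_\T|h-h(z)|\,|\Theta-\Theta(z)|\,P_z\dd m\le2u(z).
\]
Formula \eqref{eq:dU}, used for $g$ and for $gh$, gives
\[
\partial(u\psi)=f_{gh}'-\bar hf_g',\qquad L(u\psi)=-\overline{h'}f_g'.
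\]
Thus $[|L(u\psi)|]\le1$ by \eqref{eq:basic}, and $[u|\nabla\psi|^2]\le4$ by
Lemma \ref{lem:green}. Let $\lambda_j$ be the mean of $h$ over $\Delta_j$ and
let $R=(\bar h-\bar\lambda_j)f_g'$. Then $\partial(u\psi)+R$ is analytic. The
bound $|f_g'|\le\kappa$, the Poincar\'e inequality and the analyticity of $h$
give
\[
\int_{\Delta_j}\frac{|R|^2}{u}\dd A+\kappa_j^{-2}\sup_{T_j}|R|^2
\lesssim\ell_j^{-2}\int_{\Delta_j}|h-\lambda_j|^2\dd A
\lesssim\int_{\Delta_j}|h'|^2\dd A.
\]
So, by \eqref{eq:local}, we have
$|\partial(u\psi)|\lesssim|\Theta'|+\kappa_jx_j(e)^{1/2}$ on $T_j$, where
$e=u|\nabla\psi|^2+|\Theta'|^2+|h'|^2$. Since $[e]\le6$, the claim follows from
\eqref{eq:disc}.
\end{proof}

\section{$\Theta$-Carleson sequences}\label{sec:carleson}

We introduce the functions
\[
\omega_j=\frac{|k_{z_j}|^2}{\kappa_j}
=\frac{|\Theta-\Theta(z_j)|^2P_{z_j}}{u_j}\quad\text{on }\T,\qquad
\gamma_j=(1-|z_j|^2)k_{z_j}\in H^\infty .
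\]
Each $\omega_j$ is a probability density. On $\T$ we have
\begin{equation}\label{eq:gamma}
|\gamma_j|\le2|\Theta-\Theta(z_j)|\le4,\qquad
|\gamma_j|^2=u_j(1-|z_j|^2)\,\omega_j .
\end{equation}
We also use $F_z(w)=(\Theta(w)-\Theta(z))/(1-\bar zw)$, which satisfies
$\|F_z\|_{H^2}^2=\kappa(z)$.

Our first lemma produces $\Theta$-Carleson sequences.

\begin{lem}\label{lem:produce}
Let $\eta_j\ge0$ be measurable functions on $\T$ with $\sum_j\eta_j\le1$, and
let $x_j=\int_\T\eta_j\omega_j\dd m$. Then $V_x\lesssim u$.
\end{lem}

\begin{proof}
By \eqref{eq:gamma},
\begin{equation}\label{eq:Vx}
V_x(z)\le(1-|z|^2)\int_\T\sup_j\frac{|\gamma_j|^2}{|1-\bar zz_j|^2}\dd m.
\end{equation}
Let $w=z_j$, $\zeta\in\T$ and $t=|\zeta-w|$. We have
\[
|\Theta(\zeta)-\Theta(w)|\le|F_z(\zeta)|\,(|1-\bar zw|+t)+|F_z(w)|\,|1-\bar zw|,
\]
and therefore
\[
\frac{|\gamma_j(\zeta)|}{|1-\bar zw|}\le4|F_z(\zeta)|+\frac{1-|w|^2}{t}|F_z(w)|.
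\]
Since $(1-|w|^2)P_w(\xi)\lesssim t^2/(t+|\xi-\zeta|)^2$ for $\xi\in\T$, the last
term is dominated by the Hardy--Littlewood maximal function of $F_z$ at $\zeta$.
By the maximal theorem, the integral in \eqref{eq:Vx} is
$\lesssim\|F_z\|^2_{H^2}=\kappa(z)$.
\end{proof}

The next lemma is used for both the upper and the lower bound.

\begin{lem}\label{lem:jones}
Let $0<\eps<1$ and let $y$ be a finitely supported sequence with $0\le y_j\le1$.
There are $h_j\in H^\infty$ such that $|h_j|\le|\gamma_j|$,
$\sum_jy_j|h_j|^2\lesssim\eps^{-2}$, and
\[
\int_\T|h_j-\gamma_j|\,\omega_j\dd m\le\eps
\qquad\text{whenever}\quad V_y(z_j)\le4u_j.
\]
\end{lem}

\begin{proof}
Put $S_j=\sum_{l\ge j}y_l|\gamma_l|^2$ on $\T$. For $\delta>0$, let $O_j$ be the
outer function with $|O_j|=e^{-\delta S_j}$ and $O_j(z_j)>0$, and let
$h_j=\gamma_jO_j$. Then on $\T$
\[
\sum_jy_j|h_j|^2=\sum_j(S_j-S_{j+1})e^{-2\delta S_j}
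\le\int_0^\infty e^{-2\delta s}\dd s=\frac1{2\delta},
\]
and the same bound holds in $\D$ by subharmonicity.

Let $z=z_j$ satisfy $V_y(z)\le4u_j$. We show that
\begin{equation}\label{eq:Sj}
\int_\T S_jP_z\dd m\lesssim u_j.
\end{equation}
Let $w=z_l$. From $|1-\bar zw|\le|\zeta-z|+|\zeta-w|$ we get
\[
\frac1{|\zeta-w|^2|\zeta-z|^2}\le\frac{2}{|1-\bar zw|^2}
\Big(\frac1{|\zeta-w|^2}+\frac1{|\zeta-z|^2}\Big).
\]
Also, $\int|\Theta-\Theta(w)|^2P_z\dd m=u(z)+|\Theta(w)-\Theta(z)|^2$. It
follows that
\[
\int_\T|\gamma_l|^2P_z\dd m\le2u_l\big(1-|b_z(z_l)|^2\big)
+2(1-|z_l|^2)^2\Big(\frac{u_j}{|1-\bar zz_l|^2}+|F_z(z_l)|^2\Big).
\]
Multiply by $y_l$ and sum over $l\ge j$. The first terms contribute at most
$8u_j$. For the others, note that every $F\in H^2$ satisfies
\[
\sum_{l\ge j}\ell_l^2|F(z_l)|^2\lesssim
\int_{\{w\in\D:\,1-|w|<2\ell_j\}}|F|^2\dd A\lesssim\ell_j\|F\|_{H^2}^2 .
\]
Taking $F(w)=\sqrt{u_j}/(1-\bar zw)$ and $F=F_z$, we see that they contribute
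$\lesssim\ell_j\kappa_j\asymp u_j$. This proves \eqref{eq:Sj}.

Since $|O_j|\le1$, we now have
\[
\int_\T|1-O_j|^2P_z\dd m\le2-2O_j(z)\le2\delta\int_\T S_jP_z\dd m
\lesssim\delta u_j.
\]
Using $\omega_j\le4P_z/u_j$, \eqref{eq:gamma} and the Cauchy--Schwarz
inequality, we obtain
\[
\int_\T|h_j-\gamma_j|\,\omega_j\dd m
\le\frac8{u_j}\int_\T|\Theta-\Theta(z)|\,|1-O_j|\,P_z\dd m\lesssim\sqrt\delta.
\]
It remains to take for $\delta$ a small absolute multiple of $\eps^2$.
\end{proof}

\begin{lem}\label{lem:mean}
We have $\big|\int_\T\gamma_j\omega_j\dd m\big|\ge1-|\Theta'(z_j)|/\kappa_j$.
\end{lem}

\begin{proof}
Let $z=z_j$ and $a=\Theta(z)$. Then $\gamma_j=(1-\bar a\Theta)(1-\bar zb_z)$, so
\[
u_j\gamma_j\omega_j=\big(G-a\bar\Theta\big)(1-\bar zb_z)P_z,\qquad
G=(1-\bar a\Theta)^2+2|a|^2-|a|^2\bar a\Theta .
\]
The function $G$ is analytic with $G(z)=1$, and
$\int\Theta\,\overline{b_z}P_z\dd m=-(1-|z|^2)\Theta'(z)$. Hence
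\[
u_j\int_\T\gamma_j\omega_j\dd m=1-|a|^2-a(1-|z|^2)\,\overline{z\Theta'(z)}.
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:rational}}
\label{sec:main}

\subsection{Choice of the points}

Let $\mathcal G=\{z\in\D:|\Theta'(z)|\le\kappa(z)/2\}$. By Cauchy's estimates,
there is an absolute $\eps_0>0$ such that every analytic $F$ with
$|F|\le4\kappa$ satisfies
\begin{equation}\label{eq:lip}
|F-F(z_j)|\le\kappa_j/8\qquad\text{on}\quad
T_j'=\{z\in T_j:|z-z_j|\le\eps_0\ell_j\}.
\end{equation}
Each $T_j$ is a union of a bounded number of sets of diameter at most
$\eps_0\ell_j$. So, whenever $\mu(T_j\cap\mathcal G)>0$, we can and do choose
$z_j\in T_j\cap\mathcal G$ with $\mu(T_j')\gtrsim\mu(T_j\cap\mathcal G)$. Put
\[
c_j=\mu(T_j\cap\mathcal G)\,\kappa_j^p,\qquad
W(\zeta)=\big\|(c_j\omega_j(\zeta))_j\big\|_{\ell^q}.
\]
By the definition of $\mathcal G$,
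\begin{equation}\label{eq:bad}
\sum_j\mu(T_j\setminus\mathcal G)\,\kappa_j^p\lesssim\int_\D|\Theta'|^p\dd\mu.
\end{equation}
Since the $\ell^q$-norm does not exceed the $\ell^1$-norm, this gives
\begin{equation}\label{eq:QW}
\int_\D|\Theta'|^p\dd\mu+Q_p(\Theta,\mu)\asymp
\int_\D|\Theta'|^p\dd\mu+\int_\T W\dd m.
\end{equation}
In this section Lemma \ref{lem:jones} is always used with $\eps=1/4$. By Lemma
\ref{lem:mean}, the resulting functions satisfy
\begin{equation}\label{eq:quarter}
\Big|\int_\T h_j\omega_j\dd m\Big|\ge\frac14
\qquad\text{if }c_j>0\text{ and }V_y(z_j)\le4u_j.
\end{equation}

\subsection{The upper bound}

We show that every controlled function $F$ satisfies
\begin{equation}\label{eq:upper}
\int_\D|F|^p\dd\mu\lesssim\int_\D|\Theta'|^p\dd\mu
+\int_\T\big\|(c_j|\gamma_j|^2\omega_j)_j\big\|_{\ell^q}\dd m.
\end{equation}
In view of \eqref{eq:bad}, it suffices to bound $\sum_jc_jx_j^{p/2}$ by the last
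integral for every finitely supported $\Theta$-Carleson sequence $x$. Apply
Lemma \ref{lem:jones} with $y=x$. Let $s=\min(p,2)$, so that $1/q+s/2=1$. If
$c_j>0$, then \eqref{eq:quarter} and Jensen's inequality give
\[
\int_\T|h_j|^s|\gamma_j|^2\omega_j\dd m\ge\int_\T|h_j|^{s+2}\omega_j\dd m
\ge4^{-s-2}.
\]
As $x_j\le1$ and $\sum_jx_j|h_j|^2\lesssim1$, H\"older's inequality yields
\[
\sum_jc_jx_j^{p/2}\lesssim
\int_\T\sum_jc_j|\gamma_j|^2\omega_j\,\big(x_j|h_j|^2\big)^{s/2}\dd m
\lesssim\int_\T\big\|(c_j|\gamma_j|^2\omega_j)_j\big\|_{\ell^q}\dd m.
\]
This proves \eqref{eq:upper}. Since $|\gamma_j|\le4$, the upper bound for
$N_{BMOA}(\mu)$ in \eqref{eq:main} follows from Lemma \ref{lem:rep}, Proposition
\ref{prop:control}$(a)$ and \eqref{eq:QW}.

\subsection{A vector-valued inequality}

By monotone convergence, it is enough to prove the lower bounds in
\eqref{eq:main} when $\mu$ is carried by finitely many boxes. We assume this
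until the end of Subsection \ref{sub:bounded}. Then $N=N_{BMOA}(\mu)$ is finite,
and only finitely many $c_j$ are nonzero.

We need the fact that operators from the disc algebra to $L^1$ are $2$-summing.

\begin{thm*}[Bourgain \cite{Bou}]
There is an absolute constant $K$ with the following property. If $\Lambda$ is a
bounded linear operator from the disc algebra to a space $L^1(\nu)$, and
$g_1,\dots,g_n$ belong to the disc algebra, then
\[
\sum_j\|\Lambda g_j\|_{L^1(\nu)}^2\le
K^2\|\Lambda\|^2\Big\|\sum_j|g_j|^2\Big\|_\infty .
\]
\end{thm*}

\begin{lem}\label{lem:vector}
If $g_1,\dots,g_n\in H^\infty$ and $\sum_j|g_j|^2\le1$, then
\[
\int_\D\Big(\sum_j|f_{g_j}'|^2\Big)^{p/2}\dd\mu\lesssim N.
\]
\end{lem}

\begin{proof}
Let $\mathcal C$ be the closure in $C({\rm supp}\,\mu)$ of the set of all sums
$\sum_j|f_{g_j}'|^2$ as in the statement. It is convex. By \eqref{eq:rep} and
Minkowski's inequality these sums are at most $\kappa^2$ in $\D$. So
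$\mathcal C$ is compact, by Cauchy's estimates and the Arzel\`a--Ascoli theorem.
We claim that, for every $\sigma$-finite measure $\nu$ on ${\rm supp}\,\mu$,
\begin{equation}\label{eq:L1}
\int v^{1/2}\dd\nu\lesssim\sup_{\|g\|_\infty\le1}\int|f_g'|\dd\nu,
\qquad v\in\mathcal C.
\end{equation}
If $v=\sum_j|f_{g_j}'|^2$ with $g_j$ in the disc algebra, apply Bourgain's
theorem to the operator $g\mapsto\overline{f_g'}$ and the $2^n$ functions
$2^{-n/2}\sum_j\pm g_j$, and use Khinchin's inequality. For $g_j\in H^\infty$,
pass to the dilations $g_j(rz)$ and use Fatou's lemma. The same lemma extends
\eqref{eq:L1} to the closure.

For $p\ge1$, take ${\rm d}\nu=\varphi\dd\mu$ in \eqref{eq:L1}, with
$\varphi\ge0$ in the unit ball of $L^{p'}(\mu)$. The result follows by duality.

For $p<1$ we use B.~Maurey's change of density argument \cite{Mau}. Let $M$ be
the maximum of $\int v^{p/2}\dd\mu$ over $\mathcal C$, attained at $v_0$. If
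$v\in\mathcal C$ and $t>0$, then by convexity of $\mathcal C$
\[
\int\big((v_0+tv)^{p/2}-v_0^{p/2}\big)\dd\mu\le\big((1+t)^{p/2}-1\big)M.
\]
Divide by $t$ and let $t\to0$. Fatou's lemma gives
$\int_{\{v_0>0\}}v\,v_0^{p/2-1}\dd\mu\le M$. Let
${\rm d}\nu=v_0^{(p-1)/2}\dd\mu$ on $\{v_0>0\}$ and $\vartheta=1/(2-p)$. For
$\|g\|_\infty\le1$, H\"older's inequality gives
\[
\int|f_g'|\dd\nu\le\Big(\int|f_g'|^p\dd\mu\Big)^\vartheta
\Big(\int_{\{v_0>0\}}|f_g'|^2v_0^{p/2-1}\dd\mu\Big)^{1-\vartheta}
\le N^\vartheta M^{1-\vartheta}.
\]
By \eqref{eq:L1}, $M=\int v_0^{1/2}\dd\nu\lesssim N^\vartheta M^{1-\vartheta}$.
Thus $M\lesssim N$.
\end{proof}

\subsection{The lower bound for the $BMOA$-norm}

The test function $\Theta$ gives $\int|\Theta'|^p\dd\mu\le N$. By \eqref{eq:QW},
it remains to prove that $\int W\dd m\lesssim N$.

We first show that every finitely supported sequence $y$ with $0\le y_j\le1$
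satisfies
\begin{equation}\label{eq:test}
\sum_{j:\ V_y(z_j)\le4u_j}c_j\,y_j^{p/2}\lesssim N.
\end{equation}
Take $h_j$ from Lemma \ref{lem:jones} and put $g_j=\iota_{z_j}h_j$. By
\eqref{eq:rep}, we have $|f_{g_j}'|\le4\kappa$ and
$f_{g_j}'(z_j)=\kappa_j\int\bar h_j\omega_j\dd m$. If $j$ contributes to the sum
in \eqref{eq:test}, then \eqref{eq:quarter} and \eqref{eq:lip} show that
$|f_{g_j}'|\ge\kappa_j/8$ on $T_j'$. The sets $T_j'$ are disjoint and
$\sum_jy_j|g_j|^2\lesssim1$. So \eqref{eq:test} follows from Lemma
\ref{lem:vector}, applied to a fixed multiple of the functions $\sqrt{y_j}\,g_j$.

Next we choose $\eta_j\ge0$ on $\T$, with $\eta_j=0$ if $c_j=0$, such that
\[
\sum_j\eta_j\le1,\qquad W=\sum_jc_j\omega_j\eta_j^{s/2},\qquad s=\min(p,2).
\]
Where $W=0$ we take $\eta_j=0$. Elsewhere we take $\eta_j=(c_j\omega_j/W)^q$ if
$p<2$. If $p\ge2$, we let $\eta_j=1$ for the first $j$ with $c_j\omega_j=W$, and
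$\eta_j=0$ for the other $j$. By Lemma \ref{lem:produce}, the numbers
$x_j=c\int\eta_j\omega_j\dd m$ form a $\Theta$-Carleson sequence for some
absolute $c>0$. Jensen's inequality gives
\[
\int_\T W\dd m\lesssim\sum_jc_jx_j^{s/2}.
\]
If $p\le2$, we finish by taking $y=x$ in \eqref{eq:test}.

If $p>2$, let $y_j$ be independent random variables with values in $\{0,1\}$ and
means $x_j$. Conditionally on $y_j=1$, the mean of $V_y(z_j)$ is at most
$u_j+V_x(z_j)\le2u_j$. By Markov's inequality, the event
$\{y_j=1,\ V_y(z_j)\le4u_j\}$ has probability at least $x_j/2$. Taking
expectations in \eqref{eq:test}, we get $\sum_jc_jx_j\lesssim N$, as required.

\subsection{The lower bound for the $H^\infty$-norm}\label{sub:bounded}

Clearly $N_{H^\infty}(\mu)\le N$. To prove the converse, let $0<t\le1/2$ and
$\|g\|_\infty\le t$. The map $\Gamma h=P_+(\Theta\bar g\bar h)$ is a
conjugate-linear operator on $H^2$ of norm at most $t$. For a constant $c>0$, put
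\[
v_1=c\,({\rm Id}+\Gamma^2)^{-1}1,\qquad v_2=\Gamma v_1,
\qquad\text{so that}\quad v_1=c-\Gamma v_2.
\]
For $n\ge1$ we have
\[
\langle v_1,z^nv_1\rangle=-\int_\T\Theta\,\overline{gv_1v_2\zeta^n}\dd m
=-\langle v_2,z^nv_2\rangle .
\]
Hence $|v_1|^2+|v_2|^2$ is a positive constant a.e.\ on $\T$. We choose $c$ so
that this constant is $1$. Then $v_2=f_{gv_1}$ and $v_1=c-f_{gv_2}$ belong to
the unit ball of $K_{z\Theta}\cap H^\infty$.

By \eqref{eq:basic}, $[|v_i'|^2]\le t^2$ for $i=1,2$. This has two consequences.
First, by \eqref{eq:LP},
\[
1-|v_1(z)|^2-|v_2(z)|^2=\sum_{i=1}^2\int_\T|v_i-v_i(z)|^2P_z\dd m
\le2t^2\le\frac12,
\]
so $\max(|v_1|,|v_2|)\ge1/2$ in $\D$. Second, Proposition
\ref{prop:control}$(b)$ applies to $g/t$ and $v_i/t$, and shows that
\[
F_1=t^{-2}(v_2'-\bar v_1f_g'),\qquad F_2=t^{-2}(v_1'+\bar v_2f_g')
\]
are controlled. By \eqref{eq:upper} and the lower bound for $N$ already proved,
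$\int|F_i|^p\dd\mu\lesssim N$. Now
\[
|f_g'|\le2\big(|v_1'|+|v_2'|\big)+2t^2\big(|F_1|+|F_2|\big).
\]
Integrating and taking the supremum over $g$, we get
\[
t^pN\le C_p\big(N_{H^\infty}(\mu)+t^{2p}N\big).
\]
Choose $t$ with $C_pt^p\le1/2$. Since $N<\infty$, we conclude that
$N\lesssim N_{H^\infty}(\mu)$. This proves \eqref{eq:main}.

\subsection{End of the proof}

Let $\mu$ be again any finite measure on $\D$. The implications
$(i)\Rightarrow(ii)\Rightarrow(iii)$ are obvious.

Assume $(iii)$. The function $f=(\Theta-\Theta(0))/z$ lies in
$K_\Theta\cap H^\infty$, and so $\Theta'=f+zf'\in L^p(\mu)$. Each element of the
unit ball of $K_{z\Theta}\cap H^\infty$ has the form $f_0+c\Theta$ with
$|c|\le1$, $f_0\in K_\Theta$ and $\|f_0\|_\infty\le2$. Hence
$N_{H^\infty}(\mu)<\infty$, and $(iv)$ follows from \eqref{eq:main}.

Assume $(iv)$, and let $\mu_n$ be the restriction of $\mu$ to
$\bigcup_{j\ge n}T_j$. By \eqref{eq:upper},
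\[
N_{BMOA}(\mu_n)\lesssim\int_\D|\Theta'|^p\dd\mu_n
+\int_\T W\sup_{j\ge n}|\gamma_j|^2\dd m.
\]
If $\Theta$ has a unimodular nontangential limit at $\zeta$, then
\[
|\gamma_j(\zeta)|=|\Theta(\zeta)-\Theta(z_j)|\,\frac{1-|z_j|^2}{|\zeta-z_j|}\to0.
\]
Indeed, along any subsequence on which the second factor stays away from zero,
$z_j\to\zeta$ nontangentially. By dominated convergence,
$N_{BMOA}(\mu_n)\to0$. Together with Montel's theorem, this gives $(i)$. \qed

\medskip
\noindent{\it Proof of Corollary \ref{cor:rational}.}
For $\Theta=B$ we have $\kappa(r\zeta)\to|B'(\zeta)|$ as $r\to1$. So, by Lemma
\ref{lem:rep}, $|f'|\le\|f\|_{BMOA}|B'|$ on $\T$ for all $f\in K_{zB}$. Thus the
part of $\mu$ on $\T$ contributes at most $\int_\T|B'|^p\dd\mu$ to the constant,
and $f=B$ attains this value. Theorem \ref{thm:main} handles the part of $\mu$
in $\D$. \qed

\section{Proof of Theorem \ref{thm:power}}\label{sec:power}

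In this section we take $z_j=(1-\ell_j)\zeta_j$, where $\zeta_j$ is the midpoint
of $I_j$, and we put $d_j=\mu(T_j)\kappa_j^p$.

\subsection{The noncritical case}

Here the constants may depend on $\alpha$. For $p>1$, statement $(a)$ is proved
in \cite[Theorem 2.2]{BZ}. Let $p\le1$. We have
$Q_p(\Theta,\mu)\le\sum_jd_j\asymp\sum_ju_j^p\ell_j^{\alpha+2-p}$. By Theorem
\ref{thm:main}, it suffices to show that this series converges when
$\Theta'\in A_p(\alpha)$. For $\alpha>p-1$ it always converges.

Let $\alpha<p-1$ and $M_l=\sup_{T_l}|\Theta'|$. Integrating $\Theta'$ along a
radius, we get $u_j\lesssim\sum_{l:\,\zeta\in I_l\subset I_j}\ell_lM_l$ for
a.e.\ $\zeta\in I_j$. Raising to the power $p$ and integrating over $I_j$ gives
$u_j^p\ell_j\lesssim\sum_{I_l\subset I_j}\ell_l^{p+1}M_l^p$. Hence
\[
\sum_jd_j\lesssim\sum_l\ell_l^{p+1}M_l^p\sum_{I_j\supset I_l}\ell_j^{\alpha+1-p}
\lesssim\sum_l\ell_l^{\alpha+2}M_l^p\lesssim\|\Theta'\|_{A_p(\alpha)}^p,
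\]
the last step by the subharmonicity of $|\Theta'|^p$. \qed

\subsection{The critical case}

Let $\alpha=p-1$ and $p<2$. Then $d_j\asymp u_j^p\ell_j$, and so
$d_j\omega_j(\zeta)\asymp u(r\zeta)^{p-1}|\Theta(\zeta)-\Theta(r\zeta)|^2$ for
$r\zeta\in T_j$. Consequently,
\begin{equation}\label{eq:J}
J_p(\Theta)\asymp\int_\T\big\|(d_j\omega_j\mathbf 1_{I_j})_j\big\|_{\ell^q}\dd m
\le Q_p(\Theta,\mu),
\end{equation}
and the lower bound in $(b)$ follows from Theorem \ref{thm:main}. For the upper
bound, by Proposition \ref{prop:control}$(a)$, we have to estimate
$\sum_jd_jx_j^{p/2}$ for a finitely supported $\Theta$-Carleson sequence $x$.

Let $w_j=(1-\delta\ell_j)\zeta_j$ with $0<\delta<1$. We have
$P_{w_j}\le C\delta^{-1}P_{z_j}$ on $\T$ and $P_{w_j}\le C\delta P_{z_j}$ outside
$I_j$, where $C\ge1$ is absolute. Therefore
\begin{equation}\label{eq:wj}
u(w_j)\le\int_\T|\Theta-\Theta(z_j)|^2P_{w_j}\dd m
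\le Cu_j\Big(\delta+\frac1\delta\int_{I_j}\omega_j\dd m\Big).
\end{equation}
Fix $\delta=1/(4C)$, and let $\mathcal E=\{j:u(w_j)<u_j/2\}$.

If $j\in\mathcal E$, then $u_j\le4|\Theta(w_j)-\Theta(z_j)|$. So
$|\Theta'(w)|\gtrsim\kappa_j$ at some point $w$ of the segment $[z_j,w_j]$. By
subharmonicity, $d_j\lesssim\int_{\{|b_w|<1/2\}}|\Theta'|^p\dd\mu$. These discs
have bounded overlap, whence
\[
\sum_{j\in\mathcal E}d_jx_j^{p/2}\lesssim\|\Theta'\|^p_{A_p(p-1)}.
\]

If $j\notin\mathcal E$, then $\int_{I_j}\omega_j\dd m\gtrsim1$ by \eqref{eq:wj}.
The inner function $\Theta$ carries the measure $P_z\dd m$ to
$P_{\Theta(z)}\dd m$, and hence it carries $\omega_j\dd m$ to $m$. So the set
$\{|\Theta-\Theta(z_j)|<\tau\}$ has measure $O(\tau)$ with respect to
$\omega_j\dd m$. As $|\gamma_j|\asymp|\Theta-\Theta(z_j)|$ on $I_j$, there is an
absolute $\eps\in(0,1)$ with $\int_{I_j}|\gamma_j|\omega_j\dd m\ge2\eps$. Apply
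Lemma \ref{lem:jones} with this $\eps$ and with $y=x$. Then
$\int_{I_j}|h_j|\omega_j\dd m\ge\eps$. Since $|h_j|\le4$, it follows that
$\int_{I_j}|h_j|^p\omega_j\dd m\gtrsim1$. By H\"older's inequality and
\eqref{eq:J},
\[
\sum_{j\notin\mathcal E}d_jx_j^{p/2}\lesssim
\int_\T\sum_jd_j\omega_j\mathbf 1_{I_j}\big(x_j|h_j|^2\big)^{p/2}\dd m
\lesssim J_p(\Theta).
\]
This proves $(b)$. \qed

\subsection{The counterexample}

We use Blaschke products with zeros equally spaced on circles, in the spirit of
G.~Piranian's example \cite{Pir}. Let $0<p<2$, and write
\[
E_p(F,\Omega)=\int_\Omega|F'|^p(1-|z|^2)^{p-1}\dd A,\qquad E_p(F)=E_p(F,\D).
\]
For $a=1-\eps\in[1/2,1)$ we have, uniformly in $n\ge1$,
\begin{equation}\label{eq:block}
E_p\big(b_a(z^n)\big)\asymp E_p(b_a)\asymp
\begin{cases}
\eps^p,&p<1,\\ \eps\log(1/\eps),&p=1,\\ \eps,&p>1.
\end{cases}
\end{equation}
The second relation is the standard estimate \cite[Theorem 1.7]{HKZ}. For the
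first, the substitution $w=z^n$ shows that the region $|z|^n\ge1/2$ contributes
$\asymp E_p(b_a)$. The rest of the disc contributes
$\lesssim\eps^pE_p(z^n)\lesssim\eps^p$.

For $k\ge1$, let $\eps_k=2^{-k}$ if $p\le1$, and
$\eps_k=(k+2)^{-1}\log^{-2}(k+2)$ if $p>1$. Put $a_k=1-\eps_k$,
$B_k(z)=b_{a_k}(z^{n_k})$, $\Pi_0=1$ and $\Pi_k=B_1\cdots B_k$. Since
$\prod_kB_k(0)>0$, the products $\Pi_k$ converge to a Blaschke product $B$ for
any choice of the integers $n_k$. By \eqref{eq:block}, $\sum_kE_p(B_k)<\infty$.
If $p>1$, we also have $\sum_kE_1(B_k)=\infty$.

We choose $n_k$ and radii $1/2=r_1<r_2<\dots$ by induction, writing
$\Omega_k=\{r_k<|z|<r_{k+1}\}$ and $\Omega_k^*=\{r_k<|z|<1\}$. Suppose that
\begin{equation}\label{eq:ind}
|\Pi_{k-1}|\ge\tfrac12\ \text{ on }\Omega_k^*,\qquad
E_p(\Pi_{k-1},\Omega_k^*)+E_1(\Pi_{k-1},\Omega_k^*)\le2^{-k}.
\end{equation}
As $n_k\to\infty$, we have $B_k'\to0$ and $\Pi_k'\to a_k\Pi_{k-1}'$ uniformly
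for $|z|\le r_k$. On $\Omega_k^*$ we use \eqref{eq:ind} and
$\Pi_k'=\Pi_{k-1}'B_k+\Pi_{k-1}B_k'$. Thus we can take $n_k$ so large that
\begin{gather}
E_p(\Pi_k)\le E_p(\Pi_{k-1})+C_p\big(E_p(B_k)+2^{-k}\big),\qquad
\eps_k^{p+1}(\log n_k)^{1/q}\ge k,\label{eq:c1}\\
E_1(\Pi_k,\Omega_k^*)>\tfrac13E_1(B_k)-2^{-k},\qquad
E_1(\Pi_k,\Omega_i)\ge a_k^2E_1(\Pi_{k-1},\Omega_i)\quad(i<k).\label{eq:c2}
\end{gather}
Then we take $r_{k+1}$ so close to $1$ that \eqref{eq:ind} holds for $k+1$ and
the first inequality in \eqref{eq:c2} holds with $\Omega_k$ in place of
$\Omega_k^*$.

By \eqref{eq:c1} and Fatou's lemma, $B'\in A_p(p-1)$. For $r\le1-1/n_k$ we have
$1-|B(r\zeta)|^2\ge1-|B_k(r\zeta)|^2\gtrsim\eps_k$. Moreover,
$|B(\zeta)-B(r\zeta)|\ge(1-|B(r\zeta)|^2)/2$. Hence
\[
J_p(B)\gtrsim\eps_k^{p+1}(\log n_k)^{1/q}\ge k
\]
for every $k$, and so $J_p(B)=\infty$. Finally, \eqref{eq:c2} gives
\[
E_1(B,\Omega_i)\ge\Big(\prod_ka_k^2\Big)\Big(\frac13E_1(B_i)-2^{-i}\Big),
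\qquad i\ge1.
\]
If $p>1$, summing over $i$ shows that $B'\notin A_1(0)$. \qed

\end{document}
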